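\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Kohn--Sham ground states with gradient corrections]{Kohn--Sham ground states with gradient corrections: an added mass approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{35Q40; 49J45; 81V55}
\keywords{Constrained minimization, Kohn--Sham models, generalized gradient approximation, nonconvex integrals}

\begin{abstract}
We prove that the Kohn--Sham energy of a neutral or positively charged molecule, with an elliptic gradient correction, has a minimizer for any number of electrons. This solves a problem left open by Anantharaman and Canc\`es, who treated two electrons. The proof develops the added mass technique of Jeanjean and Squassina and extends to spin-polarized, meta-GGA and hybrid models. We also obtain ground states for the PBE exchange functional, which is not elliptic.
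\end{abstract}
\maketitle

\section{Introduction}

This paper is about the existence of ground states in Kohn--Sham models whose exchange-correlation energy depends on the gradient of the density. The argument that prevents electrons from escaping to infinity ends with an elementary remark, which we isolate first. Let $J$ be a real functional on a set $\cD$ of functions on $\R^3$, and let $\cC\subset\cD$. In our applications the mass is prescribed on $\cC$ and only bounded from above on $\cD$. We set
$$
m=\inf\{J(u):u\in\cC\},\qquad S_R=\{x\in\R^3: R-1\le|x|\le R\}.
$$

\begin{proposition}\label{abstract}
Let $m>-\infty$, let $\mu$ be a finite positive measure on $\R^3$ and let $c\in\R$. Suppose that
\begin{enumerate}
\item[(P1)] $J\ge m$ on $\cD$;
\item[(P2)] for each large integer $R$ there is a sequence $(U_n)\subset\cD$ with
$$
\limsup_{n\to\infty}J(U_n)\le m+\mu(S_R)+\frac{\mu(\{|x|\ge R-1\})}{R}-\frac cR.
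$$
\end{enumerate}
Then $c\le0$.
\end{proposition}

\begin{proof}
If $c>0$, the two conditions give $\mu(S_R)\ge c/(2R)$ for all large $R$. This is impossible, because $\sum_R\mu(S_R)\le2\mu(\R^3)$.
\end{proof}

We use Proposition~\ref{abstract} as a form of the added mass technique of Jeanjean and Squassina~\cite{JS}. They assume that $J$ is lower semicontinuous along a bounded minimizing sequence. If the weak limit misses the constraint, they add the missing mass to it while lowering the energy, which is a contradiction. In this way the strict subadditivity inequalities of P.L.\ Lions~\cite{L84} need not be checked.

In Kohn--Sham theory an escaping piece may carry negative energy, so lower semicontinuity is not available beforehand. We therefore work on the minimizing sequence itself. We cut out the escaping piece and add it back at a distance of order $R$ from the nuclei. The terms containing $\mu$ in (P2) are the price of the cuts, and $c/R$ is the gain in Coulomb attraction.

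Let us recall what is known. The Kohn--Sham model~\cite{KS} has a standard version, with integer occupation numbers, and an extended one, with fractional occupation numbers. In the local density approximation, neutral and positively charged systems have a ground state. This is due to Le Bris~\cite{LB} for the standard model, to Anantharaman and Canc\`es~\cite{AC} for the extended one, and to Gontier~\cite{G} in the spin-polarized case. See also~\cite{Occ} for prescribed occupation numbers and a one-body operator with discrete spectrum.

Most computations, however, use the generalized gradient approximation (GGA) or its refinements, and then the problem is quasi-linear. Under ellipticity conditions, existence was proved in~\cite[Theorem 2]{AC} for two electrons, where there is a single orbital. The case of more electrons was left open there, because the Euler equations no longer have a simple structure. To our knowledge it has remained open.

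We solve this problem in Corollary~\ref{cor}. Our compactness theorem uses no Euler equation, no decay estimate and no convexity. Hence it also applies to nonconvex functionals such as PBE~\cite{PBE} and SCAN~\cite{SCAN}. For PBE exchange we go on to prove that a minimizer exists.

Several ingredients are classical. Binding a distant electron by the unscreened nuclear charge goes back to Zhislin~\cite{Z}, and to~\cite{LS,L87} for nonlinear models. Lieb and Loss~\cite{LL} compared this attraction with a localization error $o(1/R)$ in quantum electrodynamics. Choosing a shell of small energy is De Giorgi's slicing argument. The conical perturbations of Section~\ref{proofPBE} come from the theory of nonconvex scalar integrals~\cite{Ce,CP}.

The results are stated in Section~\ref{statements} and proved, in the same order, in Section~\ref{proofs}.

\medskip
\begin{center}\textbf{Notations.}\end{center}
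\begin{enumerate}
\item $B(y,R)$ is the closed ball of center $y$ and radius $R$. Integrals are over $\R^3$ unless indicated, and $\|\cdot\|_2$ is the $L^2$ norm.
\item $\ell^2$ is the space of real square summable sequences. We write $|\cdot|$ for Euclidean and $\ell^2$ norms, and $\|\cdot\|_{\rm tr}$ for the trace norm.
\item $\chi_R=\cos\vartheta_R$ and $\eta_R=\sin\vartheta_R$, where $\vartheta_R(x)=\frac\pi2\min\{1,(|x|-R+1)_+\}$.
\item $D(f,g)=\iint f(x)g(y)|x-y|^{-1}dxdy$.
\item $C$ denotes a positive constant that may change from line to line.
\end{enumerate}

\section{Statements of the main results}\label{statements}

\subsection{The Kohn--Sham problem}

Finitely many nuclei, of charges $Z_k>0$ and positions $X_k$, generate the potential
$$
V(x)=\sum_k\frac{Z_k}{|x-X_k|},\qquad Z=\sum_kZ_k.
$$
Let $q$ be the number of spin channels: $q=1$ for closed-shell models and $q=2$ for spin-polarized ones. The maximal occupation number is $\omega=2/q$. A state is a family of orbitals $u=(u^\sigma_i)$, with $1\le\sigma\le q$ and $i\ge1$, in the space $H=H^1(\R^3;(\ell^2)^q)$. We set
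$$
\rho_u=|u|^2,\qquad \phi_u^\sigma=|u^\sigma|,\qquad
t_u^\sigma=\big(|\nabla u^\sigma|^2-|\nabla\phi_u^\sigma|^2\big)^{1/2}.
$$
The energy is
\begin{equation}\label{energy}
J(u)=\int j(\phi_u,\nabla\phi_u,t_u)\,dx-\int V\rho_u\,dx+W(u),
\end{equation}
where
$$
W(u)=\frac12\iint\frac{\rho_u(x)\rho_u(y)-a(x-y)\sum_\sigma(u^\sigma(x)\cdot u^\sigma(y))^2}{|x-y|}\,dxdy.
$$
The even measurable function $a:\R^3\to[0,1]$ accounts for exact exchange in hybrid models, and is zero otherwise. In the applications
$$
j(s,\xi,t)=\tfrac12|\xi|^2+\tfrac12|t|^2+e_{\rm xc}(s,\xi,t),
$$
so that the first two terms give the kinetic energy density $\frac12|\nabla u|^2$. For a GGA the function $e_{\rm xc}$ depends on $s$ and $\xi$ only. For a meta-GGA it also depends on $t$.

Let $G(u^\sigma)=\int u^\sigma\otimes u^\sigma dx$ be the Gram matrix of the orbitals. It has the same nonzero eigenvalues as the density matrix $\gamma^\sigma=\sum_i|u_i^\sigma\rangle\langle u_i^\sigma|$. Fix electron numbers $N_\sigma\ge0$ with $N=\sum_\sigma N_\sigma>0$. The constraint $\cC\subset H$ is defined by one of the following conditions, imposed for every $\sigma$.

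\smallskip\noindent
$\bullet$ \textbf{Standard model.} $G(u^\sigma)=\omega\Pi_\sigma$, where $N_\sigma/\omega$ is an integer and $\Pi_\sigma$ is the projection onto the first $N_\sigma/\omega$ coordinates.

\smallskip\noindent
$\bullet$ \textbf{Extended model.} $G(u^\sigma)\le\omega$ and $\|u^\sigma\|_2^2=N_\sigma$.

\smallskip
All our results hold for both models. We study
\begin{equation}\label{problem}
m=\inf\{J(u):u\in\cC\}.
\end{equation}

\subsection{Compactness of minimizing sequences}

Let $j:[0,\infty)^q\times\R^{3q}\times[0,\infty)^q\to\R$ be a Borel function. We assume that there are $\nu>0$ and $p\in[\frac83,\frac{10}3)$ such that
\begin{align}
j(s,\xi,t)&\ge\nu(|\xi|^2+|t|^2)-\eps|s|^2-C_\eps|s|^p\quad\text{for every }\eps>0,\label{lower}\\
j(s,\xi,t)&\le C\big(|\xi|^2+|t|^2+|s|^{8/3}+|s|^p\big).\label{upper}
\end{align}
In the extended model, we say that $u$ is written in natural orbitals if each $G(u^\sigma)$ is diagonal with nonincreasing entries. This is achieved by expanding $u^\sigma(x)$ along the eigenvectors of $G(u^\sigma)$ with positive eigenvalue. The operation changes neither $\gamma^\sigma$ nor $J(u)$.

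\begin{theorem}\label{compact}
Assume \eqref{lower}--\eqref{upper} and $N\le Z$. Then $m$ is finite. Every minimizing sequence for~\eqref{problem}, written in natural orbitals in the extended case, has a subsequence converging to some $u\in\cC$, weakly in $H$ and strongly in $L^2$.
\end{theorem}

In particular the density matrices converge in trace norm.

\begin{remark}
Conditions \eqref{lower}--\eqref{upper} hold whenever $|e_{\rm xc}|\le C|s|^{8/3}$. This pointwise bound of Lieb--Oxford type is satisfied by PBE, by SCAN and by the hybrids built on them.
\end{remark}

\subsection{The problem of Anantharaman and Canc\`es}

\begin{theorem}\label{exist}
Assume \eqref{lower}--\eqref{upper} and $N\le Z$. Suppose that $j$ is continuous, convex in $(\xi,t)$ and nondecreasing in each $t^\sigma$. Then every limit $u$ in Theorem~\ref{compact} is a minimizer for~\eqref{problem}.
\end{theorem}

The GGA model of~\cite{AC} corresponds to $q=1$, $a=0$ and $e_{\rm xc}=h(s^2,\frac12|\xi|^2)$. The function $h(\rho,\kappa)$ is $C^1$ on $[0,\infty)^2$ and twice differentiable in $\kappa$. For some $0<\beta_-\le\beta_+<\frac23$ and $c_1,c_2>0$, it satisfies
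\begin{gather}
h(0,\kappa)=0,\qquad -C(\rho^{\beta_-}+\rho^{\beta_+})\le\partial_\rho h\le0,\label{AC1}\\
c_1\le1+\partial_\kappa h\le c_2,\qquad 1+\partial_\kappa h+2\kappa\,\partial^2_\kappa h\ge0.\label{AC2}
\end{gather}

\begin{corollary}\label{cor}
Under \eqref{AC1}--\eqref{AC2}, the standard and the extended Kohn--Sham GGA models have a minimizer for any number of electron pairs such that $N\le Z$.
\end{corollary}

The result of~\cite{AC} is for $N=2$. It also assumes a strict negativity condition on $h$ near the origin, which we do not need.

\subsection{Gradient corrections without convexity}

Let now $q=1$ and
\begin{equation}\label{gga}
j(s,\xi,t)=\tfrac12t^2+f(s,\xi),\qquad f\text{ continuous}.
\end{equation}
Let $f^{**}$ be the convex envelope of $f$ in $\xi$, and let $J^{**}$ be the functional~\eqref{energy} with $f^{**}$ in place of $f$.

\begin{theorem}\label{relax}
Assume \eqref{lower}--\eqref{upper}, \eqref{gga} and $N\le Z$. Then $m=\min_\cC J^{**}$, and every limit in Theorem~\ref{compact} minimizes $J^{**}$. The minimizers of $J$ are exactly the minimizers $u$ of $J^{**}$ with $f(\phi_u,\nabla\phi_u)=f^{**}(\phi_u,\nabla\phi_u)$ a.e.
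\end{theorem}

\subsection{The PBE exchange functional}

Finally we take, in~\eqref{gga},
\begin{equation}\label{pbe}
f(s,\xi)=\frac12|\xi|^2+h_0(\rho)-A\rho^{4/3}\frac z{1+z},\qquad \rho=s^2,\quad z=\frac{K|\xi|^2}{\rho^{5/3}},
\end{equation}
with $A,K>0$ and $f(0,\xi)=\frac12|\xi|^2$. Set $\rho_0=(2AK)^3$. We require of the local part $h_0\in C^2(0,\infty)$ that
\begin{equation}\label{local}
h_0(0^+)=0,\quad |h_0'(\rho)|\le C\rho^{1/3},\quad h_0''(\rho)\le-\frac A{16}\rho^{-2/3}\ \text{ for }\rho<\rho_0.
\end{equation}

\begin{theorem}\label{PBEthm}
Assume \eqref{gga}--\eqref{local} and $N\le Z$, and let $a$ be Lipschitz continuous. Then~\eqref{problem} has a minimizer.
\end{theorem}

\begin{remark}
PBE exchange is given by $h_0=-c_{\rm x}\rho^{4/3}$, $A=\kappa_{\rm x}c_{\rm x}$ and $K=\mu_{\rm x}\kappa_{\rm x}^{-1}(3\pi^2)^{-2/3}$, where $c_{\rm x}=\frac34(3/\pi)^{1/3}$, $\kappa_{\rm x}=0.804$ and $\mu_{\rm x}\approx0.2195$. Condition~\eqref{local} holds since $\kappa_{\rm x}<64/9$. It still holds if we replace a fraction of this functional by exact exchange, or add a concave $C^2$ local correlation term obeying the first two conditions in~\eqref{local}.

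For $0<\rho<\rho_0$ the function $f$ is not convex in $\xi$, and~\eqref{AC2} fails. Thus even the two-electron case of Theorem~\ref{PBEthm} is not covered by~\cite{AC}. If the gradient part of the PBE \emph{correlation} is included as well, Theorems~\ref{compact} and~\ref{relax} apply, but we do not decide whether the infimum of $J$ itself is attained.
\end{remark}

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem~\ref{compact}}

Let $\cD\subset H$ be defined by $G(u^\sigma)\le\omega\Pi_\sigma$ in the standard model, and by $G(u^\sigma)\le\omega$, $\|u^\sigma\|_2^2\le N_\sigma$ in the extended one. We write $G(u)=(G(u^\sigma))_\sigma$. Membership in $\cC$ or $\cD$ depends only on $G(u)$, and membership in $\cD$ persists when $G(u)$ decreases. Set
$$
J_\infty(u)=J(u)+\int V\rho_u\,dx,\qquad d(u)=|\nabla u|^2+|u|^2+|u|^p.
$$
The functional $J_\infty$ is translation invariant. By \eqref{lower}--\eqref{upper},
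\begin{equation}\label{dom}
|j(\phi_u,\nabla\phi_u,t_u)|\le Cd(u).
\end{equation}
By the Cauchy--Schwarz inequality, the numerator in $W$ lies between $0$ and $\rho_u(x)\rho_u(y)$. Also, Hardy's inequality gives
\begin{equation}\label{hardy}
\sup_x\int\frac{\rho_u(y)}{|x-y|}dy\le2\|u\|_2\|\nabla u\|_2.
\end{equation}

\begin{lemma}\label{bounds}
$J$ is bounded from below on $\cD$, and its sublevel sets in $\cD$ are bounded in $H$. For every $u\in H$ we have $J(\chi_Ru)\to J(u)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
We use \eqref{lower}, \eqref{hardy}, $W\ge0$ and the Gagliardo--Nirenberg inequality for $|u|$. On $\cD$ they give
$$
J(u)\ge\nu\|\nabla u\|_2^2-C\big(1+\|\nabla u\|_2+\|\nabla u\|_2^{3(p-2)/2}\big),
$$
and $3(p-2)/2<2$. The last assertion follows from~\eqref{dom} and dominated convergence.
\end{proof}

The next lemma describes the effect of cutting and pasting.

\begin{lemma}\label{cut}
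{\rm i)} Let $\zeta_1,\zeta_2,\zeta_3$ be Lipschitz functions with $\sum\zeta_k^2=1$ and $|\nabla\zeta_k|\le2$, taking only the values $0$ and $1$ outside a closed set $S$. Then $\sum G(\zeta_ku)=G(u)$ and
$$
\sum_kJ_\infty(\zeta_ku)\le J_\infty(u)+C\int_Sd(u)\,dx.
$$
{\rm ii)} If $v,w\in H$ have disjoint compact supports, then $G(v+w)=G(v)+G(w)$ and
$$
J(v+w)\le J(v)+J_\infty(w)+D(\rho_v,\rho_w)-\int V\rho_w\,dx.
$$
\end{lemma}

\begin{proof}
The identities for $G$ are immediate. In i), the local terms on the two sides agree outside $S$, and on $S$ they are bounded by $Cd(u)$. The nonnegative integrand of $W$ is multiplied by $\sum_k\zeta_k^2(x)\zeta_k^2(y)\le1$. In ii), the local terms add, and the cross terms of $W$ are at most $D(\rho_v,\rho_w)$.
\end{proof}

Fix $\theta\in C_0^\infty(\R^3)$ supported in $B(0,1)$ with $\|\theta\|_2=1$, and let $\theta_L(x)=L^{-3/2}\theta(x/L)$. If $b\in(\ell^2)^q$, $|b|^2\le N$ and $L\ge1$, then~\eqref{upper} and scaling give
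\begin{equation}\label{bump}
J_\infty(\theta_Lb)\le C\Big(\frac{|b|^2}{L^2}+\frac{|b|^{8/3}}L\Big).
\end{equation}
The Gram matrices of $\theta_Lb$ are $b^\sigma\otimes b^\sigma$. Let $M$ be the least integer with $M\ge N$.

\begin{lemma}\label{fill}
Let $u\in\cD$. After a possible shift of the orbital indices, there are $b_1,\dots,b_M\in(\ell^2)^q$ such that the matrices $G(u^\sigma)+\sum_kb_k^\sigma\otimes b_k^\sigma$ satisfy the conditions defining $\cC$. In particular $\sum_k|b_k|^2=N-\|u\|_2^2$. Moreover $J(u)\ge m$, so {\rm (P1)} holds.
\end{lemma}

\begin{proof}
In the standard model we diagonalize the nonnegative matrix $\omega\Pi_\sigma-G(u^\sigma)$, whose rank is at most $M$. In the extended model we shift the indices so that the first $M$ orbitals vanish. We then take for $b_k^\sigma$ the $k$-th basis vector times $((N_\sigma-\|u^\sigma\|_2^2)/M)^{1/2}$, a factor which is at most $1$.

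To prove $J(u)\ge m$ we may assume, by Lemma~\ref{bounds}, that $u$ has compact support. Then $u+\sum_k\theta_L(\cdot-y_k)b_k\in\cC$ whenever all the supports are disjoint. We send the points $y_k$ to infinity and away from each other. Lemma~\ref{cut} ii) and~\eqref{bump} give $m\le J(u)+C/L$, and $L$ is arbitrary.
\end{proof}

We now add a mass $w$ at a finite distance from a core $v$, while a third piece $r$ is sent far away.

\begin{lemma}\label{add}
Let $B(0,R)$ contain the nuclei and the supports of $v,w\in H$, and let $r\in H$ have compact support. Suppose that $G(v)+G(w)+G(r)$ satisfies the conditions defining $\cD$. Then for every $\eps>0$ there is $U\in\cD$ with
$$
J(U)\le J(v)+J_\infty(w)+J_\infty(r)-\frac{(Z-\|v\|_2^2)\|w\|_2^2}{3R}+\eps.
$$
\end{lemma}

\begin{proof}
If $|x|\le2R$, the average of $|x-y|^{-1}$ over the sphere $|y|=3R$ equals $1/(3R)$, by Newton's theorem. Hence the average over this sphere of
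$$
D(\rho_v,\rho_w(\cdot-y))-\int V\rho_w(\cdot-y)\,dx
$$
is $(\|v\|_2^2-Z)\|w\|_2^2/(3R)$. Choose $y$ at which this quantity does not exceed its average. By Lemma~\ref{cut} ii), we can take $U=v+w(\cdot-y)+r(\cdot-y')$ with $|y'|$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compact}]
By Lemma~\ref{bounds}, $m$ is finite and a minimizing sequence $(u_n)$ is bounded in $H$. Write $\rho_n=\rho_{u_n}$. Along a subsequence, $\rho_n\to\rho$ in $L^1_{\rm loc}$, and $d(u_n)dx$ converges vaguely to a finite measure $\mu_0\ge\rho\,dx$.

\smallskip\noindent
\textbf{Step I. [No mass is lost]} Suppose that $\delta:=N-\int\rho\,dx>0$. In this step we only use that $u_n\in\cD$ and $J(u_n)\to m$. By Lemma~\ref{bounds} we may thus assume that each $u_n$ has compact support, without changing $\rho$ or $\mu_0$.

For a large integer $R$ set $v_n=\chi_Ru_n$. Since $N\le Z$,
\begin{equation}\label{charge}
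\lim_n\big(Z-\|v_n\|_2^2\big)\ge\delta.
\end{equation}
Since $V\le C/|x|$ for large $|x|$, we also have
\begin{equation}\label{tail}
\lim_n\int V\eta_R^2\rho_n\,dx=\int V\eta_R^2\rho\,dx\le\frac CR\,\mu_0(\{|x|\ge R-1\}).
\end{equation}
We distinguish two cases, according to the value of
$$
\Lambda=\lim_{L\to\infty}\limsup_{n\to\infty}\sup_{|y|\ge L}\int_{B(y,1)}\rho_n\,dx.
$$

\smallskip\noindent
\textbf{Case I: $\Lambda>0$.} Along a subsequence there are $\beta>0$ and points $y_n$, with $|y_n|\to\infty$, such that $\int_{B(y_n,1)}\rho_n\,dx\ge\beta$. We may assume that $d(u_n)(\cdot+y_n)dx$ converges vaguely to a finite measure $\mu_1$. Set
$$
w_n=\chi_R\,u_n(\cdot+y_n),\qquad r_n=\eta_R\,\eta_R(\cdot-y_n)\,u_n.
$$
For large $n$, Lemma~\ref{cut} i) applies with $S=S_R\cup(y_n+S_R)$. Thus $G(v_n)+G(w_n)+G(r_n)=G(u_n)$. Since $S_R$ is compact, the same lemma and~\eqref{tail} give
\begin{multline*}
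\limsup_n\big(J(v_n)+J_\infty(w_n)+J_\infty(r_n)\big)\\
\le m+C(\mu_0+\mu_1)(S_R)+\frac CR\,\mu_0(\{|x|\ge R-1\}),
\end{multline*}
with $C$ independent of $R$. Now $\|w_n\|_2^2\ge\beta$. By Lemma~\ref{add} and~\eqref{charge}, condition (P2) holds with $\mu=C(\mu_0+\mu_1)$ and $c=\beta\delta/3$. This contradicts Proposition~\ref{abstract}.

\smallskip\noindent
\textbf{Case II: $\Lambda=0$.} We first discard the escaping mass. On each unit cube $Q$,
$$
\int_Q|u_n|^{10/3}dx\le C\Big(\int_Q\rho_n\,dx\Big)^{2/3}\int_Q\big(|\nabla u_n|^2+\rho_n\big)dx.
$$
Summing over distant cubes and interpolating with $L^2$, as in~\cite{L84}, we obtain
$$
\lim_{L\to\infty}\limsup_n\int_{\{|x|\ge L-1\}}|u_n|^pdx=0.
$$
Hence $\liminf_L\liminf_nJ_\infty(\eta_Lu_n)\ge0$, by~\eqref{lower}. Since $\mu_0(S_L)\to0$, Lemma~\ref{cut} i) and~\eqref{tail} give
$$
\limsup_{L\to\infty}\limsup_nJ(\chi_Lu_n)\le m.
$$
We replace $(u_n)$ by a diagonal sequence $(\chi_Lu_{n_L})_L$. It lies in $\cD$, its energy tends to $m$, and it has the same limits $\rho$ and $\mu_0$. In addition we now have $\|u_n\|_2^2\to N-\delta$.

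Fix $\beta\in(0,\delta/(2M))$ so small that, by~\eqref{bump},
$$
J_\infty(\theta_Rb)\le\frac{\beta\delta}{6R}\qquad\text{whenever $|b|^2=\beta$ and $R$ is large}.
$$
For large $n$, one of the vectors that Lemma~\ref{fill} associates with $u_n$ has squared norm at least $\beta$. Let $b^{(n)}$ be a multiple of it with $|b^{(n)}|^2=\beta$, and set
$$
w_n=\theta_Rb^{(n)},\qquad r_n=\eta_Ru_n.
$$
Then $G(v_n)+G(w_n)+G(r_n)=G(u_n)+G(w_n)$ satisfies the conditions defining $\cD$. By Lemma~\ref{cut} i) and~\eqref{tail},
$$
\limsup_n\big(J(v_n)+J_\infty(r_n)\big)\le m+C\mu_0(S_R)+\frac CR\,\mu_0(\{|x|\ge R-1\}).
$$
Lemma~\ref{add} and~\eqref{charge} now give (P2) with $\mu=C\mu_0$ and $c=\beta\delta/6$, which is again a contradiction.

Thus $\int\rho\,dx=N$. For the original subsequence this means that $\rho_n\to\rho$ in $L^1(\R^3)$.

\smallskip\noindent
\textbf{Step II. [Convergence of the orbitals]} Along a subsequence, $u_n\rightharpoonup u$ in $H$. By Step I and Rellich's theorem each orbital converges in $L^2(\R^3)$, which suffices in the standard model.

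In the extended model we use the Lieb--Thirring inequality~\cite{LT}. It states that functions $g_i$ which are orthogonal in $L^2(\R^3)$, with $\|g_i\|_2^2\le\lambda$, satisfy
$$
\int\Big(\sum_ig_i^2\Big)^{5/3}dx\le C\lambda^{2/3}\sum_i\|\nabla g_i\|_2^2.
$$
The natural orbitals of index $i>k$ have squared norm at most $N/k$. By H\"older's inequality,
$$
\int_{B(0,R)}\sum_{i>k}|u^\sigma_{n,i}|^2dx\le CR^{6/5}k^{-2/5}\qquad\text{for all }n.
$$
By Step I the mass outside $B(0,R)$ is small, uniformly in $n$, when $R$ is large. Hence $u_n\to u$ in $L^2$. In both models $G(u_n)\to G(u)$ in trace norm, and so $u\in\cC$.
\end{proof}

\subsection{Proof of Theorem~\ref{exist} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{exist}]
Let $u_n\to u$ as in Theorem~\ref{compact}. We may assume convergence a.e., and by interpolation it holds in $L^l$ for $2\le l<6$. Therefore $\int V\rho_{u_n}\to\int V\rho_u$, and $W(u_n)\to W(u)$ by the Hardy--Littlewood--Sobolev inequality. Moreover, in $L^2$ and along a subsequence,
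$$
\phi_{u_n}\to\phi_u,\qquad\nabla\phi_{u_n}\rightharpoonup\nabla\phi_u,\qquad t_{u_n}\rightharpoonup\bar t.
$$

We claim that $\bar t^\sigma\ge t_u^\sigma$. Let $P_n(x)$ and $P(x)$ be the projections of $\ell^2$ onto the orthogonal complements of $u_n^\sigma(x)$ and $u^\sigma(x)$. Then $t^\sigma_{u_n}=|P_n\nabla u_n^\sigma|$ and $t_u^\sigma=|P\nabla u^\sigma|$ a.e. Let $E$ be a bounded measurable subset of $\{t_u^\sigma>0\}$, and set $F=P\nabla u^\sigma/t_u^\sigma$ on $E$. We have $u^\sigma\ne0$ a.e.\ on $E$, so $P_nF\to F$ in $L^2(E)$. The claim follows from
$$
\int_E\bar t^\sigma dx=\lim_n\int_Et^\sigma_{u_n}dx\ge\lim_n\int_E\nabla u_n^\sigma\cdot P_nF\,dx=\int_Et_u^\sigma dx.
$$

Ioffe's theorem~\cite{I} says that $\int\Phi(s,\zeta)dx$ is sequentially lower semicontinuous, for strong $L^1_{\rm loc}$ convergence of $s$ and weak $L^1_{\rm loc}$ convergence of $\zeta$, if $\Phi\ge0$ is continuous and convex in $\zeta$. We apply it with $\zeta=(\xi,t)$ to $\Phi=j+C(|s|^2+|s|^p)$, extended evenly in each $s^\sigma$ and $t^\sigma$. The integrals of the added terms converge. Since $j$ is nondecreasing in $t$, the claim gives $J(u)\le\liminf_nJ(u_n)=m$.
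\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $j=\frac12t^2+\kappa+h(\rho,\kappa)$, with $\rho=s^2$ and $\kappa=\frac12|\xi|^2$. By \eqref{AC1}--\eqref{AC2},
$$
c_1\kappa-C(\rho^{1+\beta_-}+\rho^{1+\beta_+})\le\kappa+h(\rho,\kappa)\le c_2\kappa.
$$
Thus \eqref{lower}--\eqref{upper} hold with $p=\max\{\frac83,2+2\beta_+\}$. By~\eqref{AC2}, $\kappa+h$ is a nondecreasing convex function of $|\xi|$. Theorem~\ref{exist} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{relax}}

Let $Q=(0,1)^3$. Since $\xi$ is the gradient of a scalar function, we have the classical formula (see~\cite[Chapter 6]{D})
\begin{equation}\label{cell}
f^{**}(s,\xi)=\inf\Big\{\int_Qf(s,\xi+\nabla\zeta)\,dy:\ \zeta\in W^{1,\infty}_0(Q)\Big\}.
\end{equation}
It shows that $f^{**}$ is upper semicontinuous. By continuity and~\eqref{lower}, an affine minorant of $f(s_0,\cdot)$, lowered by any $\eps>0$, is a minorant of $f(s,\cdot)$ for $s$ near $s_0$. Hence $f^{**}$ is also lower semicontinuous. The bounds \eqref{lower}--\eqref{upper} pass to the envelope, so Theorem~\ref{exist} applies to $J^{**}$. As $J^{**}\le J$, all the assertions follow once we prove that
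\begin{equation}\label{goal}
m\le J^{**}(u)\qquad\text{for all }u\in\cC.
\end{equation}

The functional $J^{**}$ is continuous on $H$. Indeed, if $u_n\to u$ in $H$, then $\nabla\phi_{u_n}\to\nabla\phi_u$ a.e.\ along a subsequence. On $\{u\ne0\}$ this follows from $\nabla\phi_u=u\cdot\nabla u/|u|$, and on $\{u=0\}$ from $|\nabla\phi_{u_n}|\le|\nabla u_n|\to0$. We conclude by~\eqref{dom} and the generalized dominated convergence theorem.

By approximating $(1-\eps)u$, it is therefore enough to show $m\le J^{**}(v)$ when $v$ is smooth, has compact support and finitely many nonzero components, and $\lambda v\in\cD$ for some $\lambda>1$. Then $\phi=|v|$ is Lipschitz, and smooth on the bounded open set $\Omega=\{\phi>0\}$.

Fix $\eps>0$. By~\eqref{cell}, continuity and Vitali's covering theorem, there are finitely many disjoint closed cubes $Q_i=x_i+l_i\overline Q\subset\Omega$, which cover $\Omega$ up to measure $\eps$, and functions $\zeta_i\in W_0^{1,\infty}(Q)$ with
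$$
\int_Qf(\phi(x),\nabla\phi(x)+\nabla\zeta_i(y))\,dy\le f^{**}(\phi(x),\nabla\phi(x))+\eps\qquad\text{for }x\in Q_i.
$$
Extend $\zeta_i$ periodically. Let $g_k(x)=\frac{l_i}k\zeta_i(k(x-x_i)/l_i)$ on $Q_i$ and $g_k=0$ elsewhere, and set $v_k=(1+g_k/\phi)v$. Since $g_k/\phi\to0$ uniformly, for large $k$ we have
$$
v_k\in\cD,\qquad\phi_{v_k}=\phi+g_k,\qquad t_{v_k}=(1+g_k/\phi)t_v.
$$
Lemma~\ref{fill} and periodic averaging give $m\le\limsup_kJ(v_k)\le J^{**}(v)+C\eps$, with $C$ independent of $\eps$. This proves~\eqref{goal}.\qed

\subsection{Proof of Theorem~\ref{PBEthm}}\label{proofPBE}

We first compute the envelope. For fixed $\rho>0$ put $y=(\rho/\rho_0)^{1/6}$. Then
$$
f=h_0(\rho)+A\rho^{4/3}\Big(y^2z-\frac z{1+z}\Big).
$$
This function is convex in $z$, and $z$ is convex in $\xi$. If $\rho\ge\rho_0$ it is nondecreasing in $z$. If $\rho<\rho_0$ it has its minimum at $z=1/y-1$. Hence $f^{**}=f$ outside the open region
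$$
\mathcal F=\big\{0<\rho<\rho_0,\ z<(\rho_0/\rho)^{1/6}-1\big\}.
$$
For $0<\rho<\rho_0$ we have
\begin{equation}\label{flat}
f^{**}\ge g(\rho):=h_0(\rho)-A\rho^{4/3}(1-y)^2,\quad\text{with equality on }\mathcal F.
\end{equation}
The minimum of $\frac49-\frac32y+\frac{10}9y^2$ is $-\frac{89}{1440}>-\frac1{16}$. Thus~\eqref{local} gives
\begin{equation}\label{concave}
g''(\rho)=h_0''(\rho)-A\rho^{-2/3}\Big(\frac49-\frac32y+\frac{10}9y^2\Big)<0.
\end{equation}

From \eqref{pbe}--\eqref{local} we also obtain, for $0<\lambda\le1$,
\begin{equation}\label{scale}
\big|f(s,\xi)-\tfrac12|\xi|^2\big|\le Cs^{8/3},\qquad f(\lambda s,\lambda\xi)\le f(s,\xi)+C(1-\lambda)s^{8/3}.
\end{equation}
Both inequalities pass to $f^{**}$.

By Theorem~\ref{relax}, $J^{**}$ has a minimizer $u\in\cC$. We write $\rho=\rho_u$ and $\phi=\phi_u$. It suffices to prove that $(\phi,\nabla\phi)\notin\mathcal F$ a.e. In the standard model, all the comparison functions below take values in the range of $\Pi_1$.

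\begin{lemma}\label{penalty}
For $v$ in a bounded subset of $H$,
$$
J^{**}(u)\le J^{**}(v)+C\|G(v)-G(u)\|_{\rm tr}.
$$
\end{lemma}

\begin{proof}
Define $\lambda\in(0,1]$ by $\lambda^{-2}=1+\|G(v)-G(u)\|_{\rm tr}/\min\{\omega,N\}$. Then $\lambda v\in\cD$. Lemma~\ref{fill}, applied to $J^{**}$, together with \eqref{scale} and~\eqref{hardy}, gives
$$
J^{**}(u)\le J^{**}(\lambda v)\le J^{**}(v)+C(1-\lambda).\qedhere
$$
\end{proof}

\noindent
\textbf{Step I. [Regularity of $u$]} Let $B$ be a ball of small radius $r$, contained in a fixed compact set that avoids the nuclei. Let $v$ be harmonic in $B$ and equal to $u$ outside $B$. Lemma~\ref{penalty}, \eqref{scale} and~\eqref{hardy} give
$$
\int_B|\nabla(u-v)|^2dx=\int_B\big(|\nabla u|^2-|\nabla v|^2\big)dx\le C\int_B\big(1+|u|^{8/3}+|u-v|^{8/3}\big)dx.
$$
By the H\"older and Sobolev inequalities, the integral of the last term is at most $Cr^{5/3}\|\nabla(u-v)\|_2^{8/3}$. As $\|\nabla(u-v)\|_2\le\|\nabla u\|_2$, it can be absorbed when $r$ is small. So
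\begin{equation}\label{harmonic}
\int_B|\nabla(u-v)|^2dx\le C\int_B\big(1+|u|^{8/3}\big)dx.
\end{equation}

We use the standard Campanato iteration~\cite[Chapter III]{Gi}, whose constants do not depend on the number of components. Since $u\in L^6$, the right-hand side of~\eqref{harmonic} is $O(r^{5/3})$. The iteration gives $\int_B|\nabla u|^2dx=O(r^{5/3})$, so $u$ is H\"older continuous away from the nuclei by Morrey's lemma. The right-hand side of~\eqref{harmonic} is then $O(r^3)$. A second iteration gives $\int_B|\nabla u-(\nabla u)_B|^2dx=O(r^3)$, where $(\nabla u)_B$ is the mean on $B$. By the John--Nirenberg inequality, $|\nabla u|\in L^8_{\rm loc}$ away from the nuclei.

\smallskip\noindent
\textbf{Step II. [Regularity of $u/|u|$]} Let $\Omega$ be the open set of points, other than the nuclei, where $\rho>0$. On $\Omega$ set $\psi=u/\phi$, so that $t_u^2=\rho|\nabla\psi|^2$. For $\zeta\in C_0^\infty(\Omega;\ell^2)$ and small $\eps\in\R$, the function
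$$
v_\eps=\phi\,\frac{\psi+\eps\zeta}{|\psi+\eps\zeta|},
$$
extended by $u$ outside $\Omega$, has density $\rho$. By~\eqref{hardy}, passing from $u$ to $v_\eps$ changes $W$ by at most $C|\eps|\int\rho|\zeta|dx$. The same bound holds for $G$ in trace norm. Lemma~\ref{penalty} yields, as $\eps\to0^\pm$,
$$
\Big|\int\rho\big(\nabla\psi\cdot\nabla\zeta-|\nabla\psi|^2\psi\cdot\zeta\big)dx\Big|\le C\int\rho|\zeta|\,dx.
$$
Thus $\operatorname{div}(\rho\nabla\psi)+\rho|\nabla\psi|^2\psi$ is locally bounded in $\Omega$, and Step I gives $\Delta\psi\in L^4_{\rm loc}(\Omega)$. The Calder\'on--Zygmund estimate, which holds for Hilbert-valued maps, shows that $\psi\in W^{2,4}_{\rm loc}(\Omega)$. In particular $\psi$ is $C^1$ and $|\nabla\psi|^2\in W^{1,4}_{\rm loc}(\Omega)$.

Since $a$ is Lipschitz, the potential
$$
Y(x)=\int\frac{\rho(x')-a(x-x')(\psi(x)\cdot u(x'))^2}{|x-x'|}\,dx'
$$
is locally Lipschitz in $\Omega$. It follows that $\rho$, $|\nabla\psi|^2$ and $Y$ are differentiable in the classical sense a.e.\ in $\Omega$.

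\smallskip\noindent
\textbf{Step III. [The region $\mathcal F$ is avoided]} Suppose that $(\phi,\nabla\phi)\in\mathcal F$ on a set of positive measure. Choose a point of this set in $\Omega$ at which the three functions above are differentiable, and take it as the origin. Let $T(x)=\rho(0)+\nabla\rho(0)\cdot x$, so that $\rho=T+o(|x|)$. Fix $\eps>0$ such that any value within $\eps$ of $\rho(0)$, together with any density gradient within $\eps$ of $\nabla\rho(0)$, corresponds to a point of $\mathcal F$.

We add mass near the origin and remove it from a surrounding shell. For small $r>0$ and $\tau\in[0,1]$ set
$$
\tilde\rho=
\begin{cases}
\max\{\rho,\ T+\eps(r-|x|)\}&\text{if }|x|\le2r,\\
\min\{\rho,\ T-\eps(\tau r-||x|-4r|)\}&\text{if }2r\le|x|\le6r,\\
\rho&\text{if }|x|\ge6r.
\end{cases}
$$
For small $r$ we have $\tilde\rho=\rho$ near the spheres of radii $2r$ and $6r$. Uniformly in $x$ and $\tau$, the difference $w=\tilde\rho-\rho$ satisfies
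\begin{equation}\label{cone}
w=\eps(r-|x|)_+-\eps\big(\tau r-||x|-4r|\big)_++o(r).
\end{equation}
Its integral is continuous in $\tau$, positive for $\tau=0$ and negative for $\tau=1$. We choose $\tau$ so that $\int w\,dx=0$.

By~\eqref{cone}, $\int w^2dx\ge c\,r^5$ for some $c>0$. The main part of $w$ is radial, so $\int xw\,dx=o(r^5)$. Consequently
\begin{equation}\label{cancel}
\int\Psi w\,dx=o(r^5)\qquad\text{whenever $\Psi$ is differentiable at }0.
\end{equation}

Let $v=\sqrt{\tilde\rho}\,\psi$ in $B(0,6r)$ and $v=u$ elsewhere. We apply~\eqref{cancel} to $\psi\otimes\psi$, which is differentiable in trace norm, and find
$$
\|G(v)-G(u)\|_{\rm tr}=o(r^5).
$$
On $\{w=0\}$ the gradients of $\tilde\rho$ and $\rho$ agree a.e. On $\{w\ne0\}$ we have $|\nabla\tilde\rho-\nabla\rho(0)|\le\eps$ a.e. Hence, by~\eqref{flat}, on this set
$$
f^{**}(\phi_v,\nabla\phi_v)-f^{**}(\phi,\nabla\phi)\le g(\tilde\rho)-g(\rho)\le g'(\rho)w-c'w^2,
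$$
where $c'>0$ comes from~\eqref{concave}. Since $v$ and $u$ have the same direction $\psi$, we obtain
$$
J^{**}(v)-J^{**}(u)\le\int\Big(g'(\rho)+\frac12|\nabla\psi|^2-V+Y\Big)w\,dx-c'\int w^2dx+\frac12D(|w|,|w|).
$$
The first term is $o(r^5)$ by~\eqref{cancel}, and the last is $O(r^7)$. Thus
$$
J^{**}(v)-J^{**}(u)\le-cc'r^5+o(r^5),
$$
which contradicts Lemma~\ref{penalty} for small $r$. Therefore $f=f^{**}$ a.e.\ along $u$, and $u$ is a minimizer for~\eqref{problem}.\qed

\end{document}
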